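\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sD}{\mathsf{D}}

\title{\large\bf Coverings and nonintegrability of the Nesterenko equation\\ and related Hamiltonian evolutionary PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a complete local classification of finite-rank differential coverings for nonintegrable Hamiltonian evolutionary PDEs with the energy density $f(W)-\frac12a(W)W_X^2$. This class includes the Nesterenko equation for a chain of prestressed granules, the Cooper--Shepard--Sodano compacton equations and the generalized KdV equations. Unless the equation is linear or belongs to the known integrable list, all its coverings, of any rank and order, come from one explicit covering with three or four nonlocal variables.

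For the Nesterenko equation with exponent $n\neq\pm1,-2$ we deduce that every Lax pair is gauge equivalent to an abelian one, that there are exactly three local conservation laws (four for $n=0$), and that all symmetries, local or nonlocal, are combinations of translations and scalings. This settles two questions left open by Sergyeyev, Skurativskyi and Vladimirov.
\end{abstract}

\section{Introduction}

The subject of this paper is nonintegrability of the equation
\begin{equation}\label{nest}
W_T=-\left(W^n+W^{(n-1)/2}\left[W^{(n+1)/2}\right]_{XX}\right)_X,\qquad W>0,
\end{equation}
and of a class of Hamiltonian PDEs that contains it. Sergyeyev, Skurativskyi and Vladimirov \cite{ssv} obtained (\ref{nest}) as a continuum model of a chain of prestressed granules, see \cite{nes} for the physical background, and called it the Nesterenko equation. It is linear for $n=1$, of first order for $n=-1$, and integrable for $n=-2$. For the other values of $n$ they listed the conserved densities of order up to five and ruled out infinite hierarchies of $T$-independent symmetries. For $n\neq-5$ they also ruled out all generalized symmetries of order greater than three. They expected that both the bound on the order of the densities and the restriction $n\neq-5$ could be dropped.

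The symmetry integrable Hamiltonian equations of third order with the Hamiltonian operator $D_X$ were found by Meshkov and Sokolov \cite{ms}. The integrable cases of the $K(m,n)$ and Cooper--Shepard--Sodano \cite{css} equations were listed in \cite{heer}, and all local symmetries and conservation laws of the nonintegrable $K(m,m)$ equations in \cite{vod}. These results concern local objects. Lax pairs, B\"acklund transformations and nonlocal symmetries involve coverings \cite{kv}, about which less is known; for instance, the list of nonlocal conservation laws of $K(m,m)$ is still open \cite{hym}. The Wahlquist--Estabrook method \cite{we,df} finds the coverings of a prescribed low order. Igonin \cite{ig} and Igonin and Manno \cite{im1,im2} introduced Lie algebras that govern arbitrary orders. For the equations $u_t=u_{xxx}+\varphi(x,t,u,u_x)$ it is shown in \cite{im2} that these algebras arise from the one of order zero by repeated central extensions. That result leaves the extensions undetermined and does not apply to nonlinear dispersion.

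Below we find all coverings of finite rank for every nonintegrable equation with the Hamiltonian density $f(W)-\frac12a(W)W_X^2$. No restriction is placed on the order of a covering, on its explicit dependence on $X$ and $T$, or on the presence of a spectral parameter. It turns out that there is a universal covering with at most four nonlocal variables. For (\ref{nest}) these are just the potentials of the conservation laws found in \cite{ssv}. The main new step is to show that the integrability test by canonical densities \cite{mss} remains valid when the coefficients may be nonlocal. The reason is that a potential of a suitable nonconserved density would generate infinitely many independent nonlocal variables.

The plan of the paper is the following. Section~\ref{s:eq} introduces the equations, and Section~\ref{s:cov} sets up linearization in coverings. The integrability test is carried out in Section~\ref{s:test}. Our main result, Proposition~\ref{main}, is proved in Section~\ref{s:main}. Sections~\ref{s:cl} and \ref{s:sym} derive its consequences for conservation laws, Lax pairs, B\"acklund transformations and symmetries. Section~\ref{s:nest} treats the Nesterenko equation, and we end with a discussion in Section~\ref{s:end}.

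\section{Hamiltonian PDEs of Nesterenko type}\label{s:eq}

Let $a$ and $f$ be real analytic functions of $W$ on an interval on which $a$ does not vanish. Write $W_j=\p^jW/\p X^j$, let $D=D_X$ and $D_T$ be the total derivatives, and let a prime denote $\p/\p W$. We study the equation
\begin{equation}\label{eq}
W_T=F\equiv D(E),\qquad E=\frac{\delta h}{\delta W}=aW_2+\tfrac12a'W_1^2+f',\qquad h=f-\tfrac12aW_1^2 .
\end{equation}
Equation (\ref{nest}) with $n\neq-1$ corresponds to
\begin{equation}\label{af}
a=-\tfrac12(n+1)W^{n-1},\qquad f=-W^{n+1}/(n+1).
\end{equation}
The linearization of $F$ is $F_*=D\circ K$, where
\[
K=E_*=D\circ a\circ D+v,\qquad v=a'W_2+\tfrac12a''W_1^2+f''.
\]
There are always three conservation laws $D_T\rho_i=D\sigma_i$, namely
\[
\rho_1=W,\ \ \sigma_1=E;\qquad \rho_2=W^2,\ \ \sigma_2=2WE-aW_1^2-2f;\qquad \rho_3=h,\ \ \sigma_3=\tfrac12E^2-aW_1F .
\]

Put $g=a^{-1/3}$. We call (\ref{eq}) {\em exceptional} if $g$ is a polynomial of degree at most two and $gf$ is a polynomial of degree at most four. This is the family (2.1) of \cite{ms}. Its members are linear or reduce to the KdV, modified KdV or Calogero--Degasperis--Fokas equations. {\em From now on (\ref{eq}) is assumed to be nonexceptional.} We speak of {\em case I} if $g'''\not\equiv0$ and of {\em case II} otherwise.

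In case II the discriminant $\Delta=g'^2-2gg''$ is a constant. Introduce a variable $s$ by $ds=dW/g$ and write $\bar\varphi=\varphi/g$ for any function $\varphi$ of $W$. Then
\begin{equation}\label{bol}
(\p_s^2-\Delta)\bar\varphi=g\varphi''-g'\varphi'+g''\varphi,\qquad \p_s(\p_s^2-\Delta)\bar\varphi=g^2\varphi'''.
\end{equation}
The function $\phi=g(gf''-g'f'+g''f)-3\Delta f$ satisfies $\bar\phi=(\p_s^2-4\Delta)\bar f$, so
\begin{equation}\label{Om}
\Omega\equiv\p_s(\p_s^2-\Delta)(\p_s^2-4\Delta)\bar f=g^2\phi''' .
\end{equation}
The kernel of this fifth-order operator is spanned by the products of two elements of the kernel of $\p_s(\p_s^2-\Delta)$. By (\ref{bol}) it consists of the polynomials in $W$ of degree at most four divided by $g^2$. As (\ref{eq}) is nonexceptional, $\Omega\not\equiv0$ and $\phi'''\not\equiv0$.

Let $\fs$ be the vector space of the pairs $(q,k)$, where $q=q_0+q_1W+q_2W^2$ and $k\in\mathbb R$, such that
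\begin{equation}\label{s}
a'q+3aq'=ka,\qquad kf+fq'-f'q=p\equiv p_0+p_1W+p_2W^2
\end{equation}
for some constants $p_i$. The first condition can be written as $(q/g)'=k/(3g)$. Note that $q=0$ implies $k=0$.

\begin{pro}\label{dim}
We have $\dim\fs\le1$.
\end{pro}

\begin{proof}
If $k=0$, then $q$ is proportional to $g$. Hence $\dim\fs\ge2$ would mean that we are in case II, that $(g,0)\in\fs$, and that $\fs$ contains a pair with $k\neq0$. For the latter pair $\bar q_s=k/3$, so (\ref{bol}) gives $\Delta=0$. For the former pair $\bar p=-\bar f_s$, so (\ref{bol}) gives $\p_s^4\bar f=0$. Thus $\Omega\equiv0$, a contradiction.
\end{proof}

Put $m=3+\dim\fs$. If $m=4$, fix a nonzero pair $(q,k)\in\fs$ and define
\begin{align*}
\rho_4&=(q_0X-p_1T)\rho_1+(\tfrac12q_1X-p_2T)\rho_2+kT\rho_3-p_0T,\\
\sigma_4&=(q_0X-p_1T)\sigma_1+(\tfrac12q_1X-p_2T)\sigma_2+kT\sigma_3-aqW_1 .
\end{align*}
Using (\ref{s}) we find $D_T\rho_4-D\sigma_4=q_2(\rho_1\sigma_2-\rho_2\sigma_1)$. Therefore the system
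\begin{equation}\label{U}
\begin{gathered}
(y_i)_X=\rho_i,\qquad (y_i)_T=\sigma_i,\qquad i=1,2,3,\\
(y_4)_X=\rho_4+q_2y_1\rho_2,\qquad (y_4)_T=\sigma_4+q_2y_1\sigma_2
\end{gathered}
\end{equation}
is compatible by virtue of (\ref{eq}). We denote it by $\cU$. For $m=3$ the second line is omitted, as are all objects with the index 4 below.

\section{Coverings and linearizations}\label{s:cov}

Recall, cf.\ \cite{kv}, that a {\em covering} of rank $d$ for (\ref{eq}) is a compatible system $w_X=A$, $w_T=B$ for the nonlocal variables $w=(w^1,\dots,w^d)$. Here $A$ and $B$ are smooth functions of $X$, $T$, $w$ and finitely many $W_j$. We view them as {\em vertical} vector fields, i.e., combinations of the $\p/\p w^\alpha$, and extend the total derivatives to
\[
D=\sD+\p_X+A,\quad D_T=\sD_T+\p_T+B,\qquad \sD=\sum_{j\ge0}W_{j+1}\p_{W_j},\quad \sD_T=\sum_{j\ge0}D^j(F)\p_{W_j}.
\]
Compatibility means $[D,D_T]=0$. Two coverings are {\em equivalent} if they are related by an invertible change $w\mapsto\tilde w(X,T,W,\dots,W_N,w)$. Coverings linear in $w$ are the matrix zero-curvature representations, or Lax pairs, and the changes linear in $w$ are their gauge transformations.

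All functions depend on finitely many variables, and a function is {\em local} if it does not involve $w$. The rank is always finite, and all our statements hold in a small neighborhood of an arbitrary point. If $D_T\rho=D\sigma$ on a covering, we can {\em adjoin a potential} $z$ with $Dz=\rho$, $D_Tz=\sigma$, which increases the rank by one. A function $G$ on a covering is a {\em symmetry} if $D_TG=F_*(G)$; such $G$ are also known as shadows of nonlocal symmetries. A function $\gamma$ is a {\em cosymmetry} if $D_T\gamma=K(D\gamma)$, and then $D\gamma$ is a symmetry.

We have $[\p_{W_j},D]=\p_{W_{j-1}}$ for large $j$. Hence there is a unique sequence of vector fields $V_j$, $j\in\mathbb Z$, such that
\[
V_j=\p_{W_j}\quad\text{for large }j,\qquad V_{j-1}=[V_j,D]\quad\text{for all }j.
\]
It does not depend on the choice of nonlocal variables. By downward induction, $V_j-\p_{W_j}$ is vertical for $j\ge0$ and $V_j$ is vertical for $j<0$. For Lax pairs $V_{-1}$ is essentially the characteristic element of Marvan \cite{mar} and Sakovich \cite{sak}. Define the {\em linearization} of a function $\varphi$ on the covering as the formal pseudodifferential operator
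\[
\varphi_*=\sum_{j\in\mathbb Z}V_j(\varphi)D^j .
\]
For local $\varphi$ this is the usual linearization. The following lemma is valid for any scalar evolution equation.

\begin{lem}\label{lin}
{\rm(i)} $(D\varphi)_*=D\circ\varphi_*$. In particular, $Dc=0$ implies $c_*=0$.

{\rm(ii)} $(D_T\varphi)_*=D_T(\varphi_*)+\varphi_*\circ F_*$.

{\rm(iii)} If $D\theta=\sum c_i\varrho_i$, where the $\varrho_i$ are local and $Dc_i=0$, then
\[
V_{-1-j}(\theta)=(-D)^j\sum c_i\,\delta\varrho_i/\delta W,\qquad j\ge0 .
\]
\end{lem}

\begin{proof}
Part (i) restates the recursion for $V_j$. Let $\Theta(\varphi)$ be the difference of the two sides of (ii). The map $\Theta$ obeys the chain rule, satisfies $\Theta(D\varphi)=D\circ\Theta(\varphi)$, and annihilates $X$, $T$, $W$, and hence all $W_j$. Thus $D\circ\Theta(w^\alpha)=\sum_\beta(\p A^\alpha/\p w^\beta)\Theta(w^\beta)$. Comparing the highest orders, we get $\Theta(w^\alpha)=0$, which proves (ii).

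For (iii), note that $\varrho_{i*}=D\circ R_i+\delta\varrho_i/\delta W$ with differential operators $R_i$. So the negative part of $\theta_*$ is $D^{-1}\circ\sum c_i\,\delta\varrho_i/\delta W$, and it remains to expand this operator.
\end{proof}

Every covering gives rise to a cosymmetry. Introduce additional variables $\psi_1,\dots,\psi_d$, and put $\langle U\rangle=\sum\psi_\alpha U(w^\alpha)$ for a vertical field $U$. Extend each of the fields $V=D,D_T,V_j$ by $V(\psi_\alpha)=-\sum_\beta\psi_\beta\,\p V(w^\beta)/\p w^\alpha$, so that $V\langle U\rangle=\langle[V,U]\rangle$. This extension preserves commutators. Hence we obtain a covering of rank $2d$, and the extended $V_j$ are the fields associated with it.

\begin{lem}\label{char}
The function $\gamma=\langle V_{-1}\rangle$ is a cosymmetry, and $\gamma_*=\sum_j\langle[V_j,V_{-1}]\rangle D^j$.
\end{lem}

\begin{proof}
The formula for $\gamma_*$ is immediate. Write $F_*=\sum F_jD^j$. Since $V_{-1-j}=(-\mathrm{ad}\,D)^jV_{-1}$, the coefficient of $D^{-1}$ in Lemma~\ref{lin}(ii) reads $[V_{-1},D_T]=\sum_j(-\mathrm{ad}\,D)^j(F_jV_{-1})$. Therefore $D_T\gamma=-F_*^\dagger(\gamma)=K(D\gamma)$, where $\dagger$ denotes the formal adjoint.
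\end{proof}

\section{Integrability test in coverings}\label{s:test}

For a pseudodifferential operator $S$ and a function $G$ put
\[
\cL(S)=D_T(S)+S\circ D\circ K-K\circ D\circ S,\qquad K[G]=D\circ a'G\circ D+v_*(G).
\]
The operator $K[G]$ is the variation of $K$ along $G$. It is self-adjoint, and the expression $K[G](\varphi)$ is symmetric in $G$ and $\varphi$. By Lemma~\ref{lin}, every function $\gamma$ on a covering thus satisfies
\begin{equation}\label{key}
\bigl(D_T\gamma-K(D\gamma)\bigr)_*=\cL(\gamma_*)-K[D\gamma].
\end{equation}
We also have $\cL(S)^\dagger=\cL(S^\dagger)$, $D\circ\cL(S)=[D_T-F_*,D\circ S]$, and
\begin{equation}\label{top}
\cL(\alpha D^j+\cdots)=\bigl((j+1)\alpha D(a)-3aD(\alpha)\bigr)D^{j+2}+\cdots,
\end{equation}
where the dots stand for terms of lower order.

The next lemma is where finiteness of the rank is used. A related fact, that only finitely many conservation laws can become trivial in a given covering, appears in \cite{kra}.

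\begin{lem}\label{nopot}
Let $\chi(W)$ be analytic with $\chi'''\not\equiv0$, and let $c$ be a nowhere vanishing function on a covering such that $Dc=0$. Then there is no function $\theta$ on this covering with $D\theta=D_T(c\chi)$.
\end{lem}

\begin{proof}
The local functions $\epsilon_i=\delta(D_T^i\chi)/\delta W$ satisfy $\epsilon_0=\chi'$ and $\epsilon_{i+1}=D_T\epsilon_i-K(D\epsilon_i)$. By (\ref{key}) and (\ref{top}) we have $\epsilon_{i*}=\alpha_iD^{2i}+\cdots$, where
\[
\alpha_0=\chi'',\qquad\alpha_1=-3a\chi'''W_1,\qquad\alpha_{i+1}=(2i+1)\alpha_iD(a)-3aD(\alpha_i)\quad(i\ge1).
\]
So $\p\alpha_i/\p W_i=(-3a)^i\chi'''$, and each $\alpha_i$ is nonzero on a dense set.

Suppose that $\theta$ exists. Since $D(D_T^{i-1}\theta)=D_T^i(c\chi)$, Lemma~\ref{lin}(iii) gives, for $i\ge1$ and $j\ge0$,
\[
V_{-1-j}(D_T^{i-1}\theta)=(-D)^j\gamma_i,\qquad \gamma_i=\sum_{l=0}^i\binom il D_T^{i-l}(c)\,\epsilon_l .
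\]
The $d+1$ vertical fields $V_{-1},\dots,V_{-1-d}$ are linearly dependent at every point. Hence $\mathcal W_{d+1}\equiv0$, where $\mathcal W_i$ is the Wronskian of $\gamma_1,\dots,\gamma_i$ with respect to $D$. On the other hand, $\gamma_{i*}=c\alpha_iD^{2i}+\cdots$. The only entry of $\mathcal W_i$ not annihilated by $V_{3i-1}$ is therefore $D^{i-1}\gamma_i$, and $V_{3i-1}(\mathcal W_i)=c\alpha_i\mathcal W_{i-1}$ with $\mathcal W_0=1$. By induction $\mathcal W_i\not\equiv0$ for all $i$, a contradiction.
\end{proof}

We can now use the standard technique of roots and residues, cf.\ \cite{mss}, and \cite{ser} for the time-dependent case. Recall that the residue of a commutator of pseudodifferential operators is a total derivative.

\begin{pro}\label{formal}
Let $G$ be a symmetry on a covering. Let $L$ be a pseudodifferential operator of order $r\neq0$ on this covering with nowhere vanishing leading coefficient. If $G=0$ or $r\ge5$, then
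$[D_T-F_*,L]\neq D\circ K[G]$.
\end{pro}

\begin{proof}
Suppose that equality holds. After changing the signs of $L$ and $G$ if necessary, we can take the root $\Lambda=L^{1/r}=\lambda D+\cdots$. The operator $D\circ K[G]$ equals $a'GD^3+\cdots$. As $[D_T-F_*,\,\cdot\,]$ is a derivation,
\begin{equation}\label{root}
[D_T-F_*,\Lambda]=\kappa D^{-1}+\cdots,
\end{equation}
where $\kappa=a'G/(5\lambda^4)$ if $r=5$ and $\kappa=0$ otherwise. The coefficient of $D^3$ gives $\lambda=c/g$ with $Dc=0$.

In case I, note that $[D_T-F_*,\Lambda^{-1}]$ has order at most $-3$. Its residue shows that $D_T(g/c)\in\mathrm{Im}\,D$, contrary to Lemma~\ref{nopot}.

In case II, $g$ is a conserved density with the flux $\sigma=g'E-g''(\frac12aW_1^2+f)$. Adjoin its potential $z$. The fields $\p=g^{-1}D$ and $\hat D_T=D_T-\sigma\p$ commute, and $\p z=1$, $\hat D_Tz=0$. With $\ell=\p(g)/g=g'W_1/g^2$ we have $g^{-1}\circ F_*\circ g=\p\circ(\p^2+\p(\ell)-\ell^2+gv)$, so
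\[
g^{-1}\circ(D_T-F_*)\circ g=\hat D_T-\p^3-\mu\p-\mu_0,\qquad \mu=\p(\ell)-\ell^2+gv-\sigma,
\]
for some function $\mu_0$. Let $\sim$ denote equality modulo total derivatives of local functions. Then $g\p(\ell)\sim0$ and
\[
g\ell^2=g'^2aW_1^2,\qquad g^2v\sim\tfrac32gg''aW_1^2+g^2f'',\qquad g\sigma\sim\tfrac12(g'^2-3gg'')aW_1^2+g(g'f'-g''f),
\]
whence
\begin{equation}\label{mu}
g\mu\sim3\Delta h+\phi .
\end{equation}

Write $g^{-1}\circ\Lambda\circ g=c\p+\lambda_0+\lambda_1\p^{-1}+\cdots$ and $\dot c=D_Tc$, and conjugate (\ref{root}) by $g$. The coefficients of $\p^2$ and $\p$ give $\p\lambda_0=0$ and $3\lambda_1=c\mu+\dot cz+c_1$ with $\p c_1=0$. The residue gives $\hat D_T\lambda_1-\kappa/g\in\mathrm{Im}\,\p$. The term $\hat D_T(\dot cz+c_1)=\p(\frac12\ddot cz^2+\dot c_1z)$ can be dropped, and $g\hat D_T\varphi=D_T(g\varphi)-D(\sigma\varphi)$ for any $\varphi$. Hence
\[
D_T(cg\mu)-3\kappa\in\mathrm{Im}\,D .
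\]
Here $\kappa$ is zero or $-3g'G/(5c^4)$. The function $g'G$ is a conserved density on the covering, because modulo $\mathrm{Im}\,D$ its $T$-derivative equals $g''(F-K(W_1))G=0$. Adjoin the potentials of $g'G$ and $h$. In the resulting covering (\ref{mu}) yields $D_T(c\phi)\in\mathrm{Im}\,D$. Since $\phi'''\not\equiv0$, this contradicts Lemma~\ref{nopot}.
\end{proof}

\begin{cor}\label{cosym}
For every cosymmetry $\gamma$ on a covering there are functions $c$, $\xi$, $b$ with $Dc=Db=0$ such that
\[
\gamma_*=cK+\xi+bD^{-1}+\cdots .
\]
\end{cor}

\begin{proof}
Put $S=\gamma_*$ and $G=D\gamma$. By (\ref{key}), $\cL(S)=K[G]$, and so $\cL(S-S^\dagger)=0$. Apply Proposition~\ref{formal}, with the zero symmetry, to $D\circ(S-S^\dagger)$ on an open set where its leading coefficient does not vanish. We see that $S-S^\dagger$ is zero or has order $-1$. Thus the differential part of $S$ is self-adjoint. Moreover, $S-S^\dagger=2bD^{-1}+\cdots$, where $b$ is the residue of $S$, and $Db=0$ by (\ref{top}).

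A nonzero self-adjoint differential operator has even order. If the order of $S$ were four or more, then $L=D\circ S$ would contradict Proposition~\ref{formal}. Hence the differential part of $S$ is $D\circ\alpha\circ D$ plus a function. Finally, (\ref{top}) with $j=2$ gives $\alpha=ca$ with $Dc=0$.
\end{proof}

\section{Classification of coverings}\label{s:main}

We are ready to state the main result.

\begin{pro}\label{main}
Every covering of a nonexceptional equation (\ref{eq}) is locally equivalent to one of the form
\begin{equation}\label{normal}
w_X=\sum_{i=1}^m\rho_iM_i(w),\qquad w_T=\sum_{i=1}^m\sigma_iM_i(w).
\end{equation}
Here the vector fields $M_i$ depend on $w$ only and commute pairwise, except that $[M_1,M_2]=q_2M_4$ when $m=4$. For a linear covering the equivalence is a gauge transformation and the $M_i$ are linear.
\end{pro}

\begin{proof}
{\em Step 1: reduction of order.} By Lemma~\ref{char} and Corollary~\ref{cosym},
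\[
[V_j,V_{-1}]=0\quad(j\ge3),\qquad[V_2,V_{-1}]=aZ,\qquad[D,Z]=0
\]
for some vertical field $Z$. The Jacobi identity gives
\[
[V_i,V_j]=[[V_{i+1},V_j],D]-[V_{i+1},V_{j-1}].
\]
For fixed $j$ we have $[V_i,V_j]=0$ when $i$ is large. Using induction on $j\ge-1$ and, for each $j$, downward induction on $i$, we get $[V_i,V_j]=0$ whenever $i+j\ge2$. Then also $[V_1,V_0]=-aZ$.

In particular, $V_1,V_2,\dots$ commute, and all but finitely many of them are coordinate fields. We take their common first integrals as new nonlocal variables, so that $V_j=\p_{W_j}$ for all $j\ge1$. The recursion for $V_j$ now shows that $A$ does not involve $W_j$ with $j\ge2$, that $V_0=\p_W+\p A/\p W_1$, and that $\p^2A/\p W_1^2=-aZ$.

A vertical field that commutes with $D$ commutes with all $V_j$, by downward induction on $j$. It is therefore independent of $W_1,W_2,\dots$. This applies to $Z$, so $A=hZ+W_1A_1+A_0$, where $Z$, $A_1$, $A_0$ depend on $X,T,W,w$ only. Passing to first integrals of $\p_W+A_1$, we make $A_1=0$. Thus
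\[
D=\sD+P+hZ,\qquad P=\p_X+A_0 .
\]
We regard $P$ as a vector field in the variables $X,T,w$ that depends on the parameter $W$. If a vertical field $U$ commutes with $D$, then $W_1U'+[P,U]+h[Z,U]=0$. Splitting in powers of $W_1$ gives
\begin{equation}\label{cent}
U'=0,\qquad[Z,U]=0,\qquad[P,U]=0 .
\end{equation}
This holds for $U=Z$ and for $U=\dot Z\equiv[D_T,Z]$.

\smallskip
{\em Step 2: determining equations.} This step is a computation of Wahlquist--Estabrook type. Put $Y=[P,P']$ and define $B_1$ by $D_T=\sD_T+\sigma_3Z+EP'+B_1$. Then $\dot Z=[B_1,Z]$, and the condition $[D,D_T]=0$ becomes
\[
E(W_1P''+Y)+\sD(B_1)+[P,B_1]=h\dot Z,
\]
where $\sD$ acts on the coefficients. It follows that $B_1$ does not involve $W_j$ with $j\ge2$. The coefficient of $W_2$ gives
\begin{equation}\label{B1}
B_1=Q-(f+\tfrac12aW_1^2)P''-aW_1Y,
\end{equation}
where $Q-\p_T$ is vertical and depends on $X,T,W,w$ only. The coefficients of $W_1^3$, $W_1^2$, $W_1$ and $1$ then give
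\begin{equation}\label{det}
P'''=0,\qquad a'Y+3aY'=a\dot Z,\qquad Q'=a[P,Y],\qquad[P,Q]=f\dot Z+fY'-f'Y .
\end{equation}
Hence $P=P_0+WP_1+W^2P_2$, and $Y=[P_0,P_1]+2W[P_0,P_2]+W^2[P_1,P_2]$. Also, $\dot Z=[Q,Z]$ by (\ref{cent}) and (\ref{B1}).

\smallskip
{\em Step 3: $Y$ commutes with $P_0$, $P_1$, $P_2$.} In case I, the first equation of (\ref{s}) has no nonzero solution $q$ of degree at most two with $k=0$. Applying this to each component of the second equation of (\ref{det}), we get $Y=q(W)\dot Z$ for a fixed polynomial $q$, possibly zero. The claim follows from (\ref{cent}).

In case II, we rewrite (\ref{det}) and the definition of $Y$ in the variable $s$:
\begin{equation}\label{dets}
\bar Y=[\bar P,\bar P_s],\qquad\bar Y_s=\tfrac13\dot Z,\qquad Q_s=[\bar P,\bar Y],\qquad[\bar P,Q]=\tfrac43\bar f\dot Z-\bar f_s\bar Y .
\end{equation}
Since $P$ and $Y$ are quadratic in $W$, (\ref{bol}) shows that $C=\bar P_{ss}-\Delta\bar P$ is independent of $s$ and that $\Delta\dot Z=0$. Recall that $\dot Z$ commutes with all $P_i$. We have $[\bar P,C]=\bar Y_s=\frac13\dot Z$, so $[\bar P_s,C]=0$. Consequently $C$ commutes with $\bar Y$, $[\bar P,\bar Y]$ and $[\bar P_s,\bar Y]$. In particular, $[C,Q]$ is independent of $s$, and
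\begin{equation}\label{CQ}
[\bar P,\Delta[C,Q]]=\tfrac13[\Delta\dot Z,Q]+\Delta[C,[\bar P,Q]]=0 .
\end{equation}

Put $\Psi=[\bar P,[\bar P_s,\bar Y]]$. This field equals $[\bar P_s,[\bar P,\bar Y]]$, because $[\bar P,\bar P_s]=\bar Y$. Differentiating, we obtain
\[
\Psi_s=[\bar P_s,[\bar P_s,\bar Y]]+\Delta[\bar P,[\bar P,\bar Y]],\qquad\Psi_{ss}=4\Delta\Psi,\qquad(\p_s^2-\Delta)[\bar P,Q]=[C,Q]+3\Psi .
\]
Applying $(\p_s^2-4\Delta)(\p_s^2-\Delta)$ to the last equation of (\ref{dets}) therefore gives
\[
\Omega\bar Y=4\Delta[C,Q]+\omega(s)\dot Z
\]
for some scalar function $\omega$. By (\ref{cent}) and (\ref{CQ}) the right-hand side commutes with all $P_i$. Since $\Omega$ is analytic and not identically zero, so does $Y$.

\smallskip
{\em Step 4: normal form.} Now $Q'=0$, so $[P,Q]$ is quadratic in $W$. By (\ref{det}), each component of $(Y,\dot Z)$ lies in $\fs$ at every point. Hence, by Proposition~\ref{dim},
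\[
Y=qM_4,\qquad[Q,Z]=kM_4,\qquad[P,Q]=pM_4
\]
for some vertical field $M_4$; if $\fs=0$, we put $M_4=0$. This field commutes with $Z$ and with all $P_i$. It also commutes with $Q$, since $[Q,Y]=[[Q,P],P']+[P,[Q,P']]=0$. Define
\begin{align*}
M_0&=P_0+p_0TM_4,& M_1&=P_1-(q_0X-p_1T)M_4,\\
M_3&=Z-kTM_4,& M_2&=P_2-(\tfrac12q_1X-p_2T)M_4 .
\end{align*}
All commutators of the fields $Q,M_0,\dots,M_4$ vanish, except for $[M_1,M_2]=q_2M_4$. By (\ref{B1}),
\[
D=\sD+M_0+\sum_{i=1}^m\rho_iM_i,\qquad D_T=\sD_T+Q+\sum_{i=1}^m\sigma_iM_i .
\]
Take common first integrals of $M_0$ and $Q$ as nonlocal variables. Then $M_0=\p_X$, $Q=\p_T$, and the other $M_i$ depend on $w$ only, which is (\ref{normal}). For a linear covering all the first integrals used above can be chosen linear in $w$.
\end{proof}

The covering $\cU$ has the form (\ref{normal}) with the $M_i$ replaced by
\[
N_1=\p_{y_1},\qquad N_2=\p_{y_2}+q_2y_1\p_{y_4},\qquad N_3=\p_{y_3},\qquad N_4=\p_{y_4}.
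\]
It is universal in the following sense.

\begin{cor}\label{univ}
Adjoin the variables $y_1,\dots,y_m$ of $\cU$ to an arbitrary covering of rank $d$. Then locally there is an invertible change $w\mapsto\hat w(X,T,W,\dots,W_N,y,w)$ such that $D\hat w^\alpha=D_T\hat w^\alpha=0$ for $\alpha=1,\dots,d$.
\end{cor}

\begin{proof}
Bring the covering to the form (\ref{normal}). The fields $M_i+N_i$ span an involutive distribution of rank $m$ in the variables $(y,w)$, transversal to the fibers $y=\mathrm{const}$. The Frobenius theorem provides $d$ first integrals $\hat w^\alpha$ with $\det(\p\hat w/\p w)\ne0$.
\end{proof}

Thus every nonlocal variable is a function of $X$, $T$, the $W_j$, the $y_i$, and the integration constants $\hat w$.

Both values of $m$ occur, and $\cU$ need not be abelian. For the nonintegrable generalized KdV equations $a$ is constant, so (\ref{s}) gives $q=q_0+kW/3$ and $0=p''''=-qf^{(5)}$, whence $m=3$. For $a=(1+W^2)^{-3}$ and $f=(1+W^2)\arctan W$ we have $(1+W^2,0)\in\fs$, so $m=4$ and $q_2\ne0$.

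\section{Conservation laws, Lax pairs and B\"acklund transformations}\label{s:cl}

Recall, cf.\ e.g.\ \cite{olv}, that a conservation law is trivial if its density and flux are $D\theta$ and $D_T\theta$ for some $\theta$. The characteristic of a local conservation law is the variational derivative of its density.

\begin{cor}\label{cl}
{\rm(i)} Modulo trivial ones, the local conservation laws of (\ref{eq}) of all orders are spanned by those with the densities $\rho_1,\rho_2,\rho_3$, together with $\rho_4$ if $m=4$ and $q_2=0$.

{\rm(ii)} Every conservation law on any covering becomes trivial once $y_1,\dots,y_m$ are adjoined.

{\rm(iii)} Every Lax pair for (\ref{eq}) is locally gauge equivalent to (\ref{normal}) with the $M_i$ given by constant matrices. These matrices commute unless $m=4$ and $q_2\neq0$, in which case they generate a nilpotent Lie algebra.
\end{cor}

\begin{proof}
Part (iii) is contained in Proposition~\ref{main}. To prove (i), apply it to the covering $w_X=\rho w$, $w_T=\sigma w$ of rank one associated with a local conservation law. This gives $\rho=\sum c_i\rho_i+D\theta$ and $\sigma=\sum c_i\sigma_i+D_T\theta$, with local $\theta$ and constants $c_i$ such that $q_2c_4=0$.

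To prove (ii), use Corollary~\ref{univ} and treat the $\hat w^\alpha$ of the given covering as parameters. We get a conservation law on $\cU$. Adjoin its potential $z$ and apply Corollary~\ref{univ} again, with a second copy of the $y_i$. On the locus where the two copies coincide, we obtain $m+1$ functions $\hat w^\alpha$ annihilated by $D$ and $D_T$. They cannot all be independent of $z$, by the invertibility in Corollary~\ref{univ}. Solving one equation $\hat w^\alpha=\mathrm{const}$ for $z$ expresses a potential as a function on $\cU$. The Frobenius construction depends smoothly on the parameters.
\end{proof}

So a spectral parameter can enter a Lax pair only through the constant matrices $M_i$, much as in the fake Lax pairs built from conservation laws in \cite{cn}.

By a {\em B\"acklund transformation} between (\ref{eq}) and another scalar evolution equation we mean a covering of (\ref{eq}), of rank $d$, which is also a covering of the other equation, of rank $\tilde d$, with the same $X$, $T$, $D$ and $D_T$. Differential substitutions in either direction are special cases.

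\begin{cor}\label{bt}
Suppose that the other equation has $N$ local conservation laws whose characteristics have a Wronskian that does not vanish identically on this covering. Then $N\le\tilde d+m-d$. In particular, no B\"acklund transformation relates (\ref{eq}) to the KdV equation, to a linear equation with constant coefficients, or to any analytic evolution equation with infinitely many independent analytic $T$-independent conservation laws.
\end{cor}

\begin{proof}
Adjoin the $N$ potentials and the variables $y_i$. By Corollary~\ref{univ} there are $d+N$ independent functions $\hat w^\alpha$ annihilated by $D$ and $D_T$. Now view the same space as a covering of rank $\tilde d+N+m$ of the other equation, with the associated fields $\tilde V_j$. By Lemma~\ref{lin}(i), all $\tilde V_j$ annihilate the $\hat w^\alpha$. The fields $D$, $D_T$ and $\tilde V_j$, $j\ge0$, project to a frame on the jet space, so the $d\hat w^\alpha$ remain independent on the fibers. By Lemma~\ref{lin}(iii), the vertical fields $\tilde V_{-1},\dots,\tilde V_{-N}$ are independent wherever the Wronskian is nonzero. Hence $d+N\le(\tilde d+N+m)-N$.

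For the equations listed in the statement $N$ can be taken arbitrarily large. In the linear case one uses exponential characteristics.
\end{proof}

\section{Symmetries}\label{s:sym}

Let $G$ be a symmetry on some covering. As $D_TG=D(K(G))$, we can adjoin a potential $\gamma$ with $D\gamma=G$, and $\gamma$ is a cosymmetry. Apply Corollary~\ref{univ} and fix the values of the constants $\hat w$. Then $\gamma$ and $G$ become functions on $\cU$, so it suffices to consider this covering.

\begin{pro}\label{sym}
Every symmetry of (\ref{eq}) obtained in this way has the form
\[
G=c(T)F+\xi W_1+\zeta,\qquad\zeta=\zeta_0+\zeta_1W+\zeta_2W^2,
\]
where $\xi$ and the $\zeta_i$ depend on $X,T,y$ only. In particular, every local generalized symmetry of (\ref{eq}), with or without explicit dependence on $X$ and $T$, is a point symmetry.
\end{pro}

\begin{proof}
On $\cU$ we have, in the notation of Section~\ref{s:main}, $V_j=\p_{W_j}$ for $j\ge1$ and $V_0=\p_W-aW_1Z$. If $V_j\varphi=0$ for all $j\ge0$, then $\varphi=\varphi(X,T,y)$, $Z\varphi=0$, $D\varphi=P\varphi$ and $V_{-1}\varphi=P'\varphi$. If $D\varphi=0$, then $\varphi$ is annihilated by $P_0,P_1,P_2,Z$ and their commutators, so it depends on $T$ only.

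By Corollary~\ref{cosym}, $\gamma=cE+\tilde\gamma$ and $\tilde\gamma_*=\xi+bD^{-1}+\cdots$, where $c=c(T)$ and $b=b(T)$. Define $\zeta$ and $\nu$ by $D\tilde\gamma=\xi W_1+\zeta$ and $\tilde\gamma=\xi W+\nu$. Then
\begin{equation}\label{rest}
D_T(\xi W+\nu)+\dot cE=K(\xi W_1+\zeta).
\end{equation}
Linearize this equation using (\ref{key}) and (\ref{top}). The coefficient of $D^2$ gives
\begin{equation}\label{ord2}
a'\zeta=a(\dot c-3D\xi).
\end{equation}
Also, $\zeta_*=D(\xi)+b-W_1\xi_*$ modulo terms of negative order. If $\xi_*$ had order $j\ge0$, then the linearization of the right-hand side of (\ref{ord2}) would have order $j+1$, and that of the left-hand side would have order at most $j$. Hence $V_j\xi=0$ for all $j\ge0$, and the same is true for $\nu$.

It follows that $\zeta=WP\xi+P\nu$ and $b=V_{-1}\tilde\gamma=WP'\xi+P'\nu$. The coefficient of $W^2$ in the last equation gives $P_2\xi=0$, so $\zeta$ is quadratic in $W$. For later use, note that these relations and (\ref{ord2}) yield
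\begin{equation}\label{xinu}
D\xi=\zeta'-b,\qquad D\nu=\zeta-W\zeta'+bW,\qquad a'\zeta+3a\zeta'=(\dot c+3b)a .
\end{equation}
If $G$ is local, then $\xi$ and $\zeta$ are independent of $y$, so $G$ is a point symmetry.
\end{proof}

\section{Nesterenko equation: complete lists}\label{s:nest}

For (\ref{af}) the functions $g$ and $gf$ are proportional to $W^{(1-n)/3}$ and $W^{(2n+4)/3}$. So (\ref{nest}) with $n\neq-1$ is exceptional only for $n=1$ and $n=-2$. The value $n=-5$ belongs to case II and all the remaining values to case I.

\begin{pro}\label{final}
Let $n\neq1,-1,-2$. Then the following holds for equation (\ref{nest}).

{\rm(i)} Modulo trivial ones, the local conserved densities of all orders are spanned by $W$, $W^2$ and $h$, together with $XW^2+TW_X^2/W$ if $n=0$.

{\rm(ii)} The universal covering $\cU$ consists of the potentials of these densities. Every covering, and in particular every Lax pair, is locally equivalent to (\ref{normal}) with commuting $M_i$.

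{\rm(iii)} Every symmetry, local or defined on any covering, is a linear combination of
\[
W_X,\qquad F,\qquad W+(n-1)TF,
\]
together with $XW_X+3TF$ if $n=0$. The coefficients are annihilated by $D$ and $D_T$.
\end{pro}

\begin{proof}
The first equation of (\ref{s}) gives $q_0=0$, $k=(n+2)q_1$ and $(n+5)q_2=0$. Then $p=f\cdot(2q_1+(1-n)q_2W)$. Hence $\fs=0$ unless $n=0$. For $n=0$ the space $\fs$ is spanned by $(W,2)$, and $\rho_4=\frac12(XW^2+TW_1^2/W)$. Parts (i) and (ii) now follow from Proposition~\ref{main} and Corollaries~\ref{univ} and \ref{cl}.

To prove (iii), note that (\ref{xinu}) gives
\begin{gather*}
\zeta_0=0,\qquad(n+2)\zeta_1=\dot c+3b,\qquad(n+5)\zeta_2=0,\\
D\xi=\zeta_1-b+2\zeta_2W,\qquad D\nu=bW-\zeta_2W^2 .
\end{gather*}
So $\zeta_1$ depends on $T$ only. The same is true for $\zeta_2$, which is zero unless $n=-5$. Indeed, for $n=-5$ we have $P=\p_X+W\p_{y_1}+W^2\p_{y_2}$ and $Z=\p_{y_3}$, whence
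\[
\xi_X=\zeta_1-b,\qquad\xi_{y_1}=2\zeta_2,\qquad\xi_{y_2}=\xi_{y_3}=0,\qquad\nu_{y_1}=b,\qquad\nu_{y_2}=-\zeta_2,
\]
and cross-differentiation shows that $\zeta_2$ is independent of $X$ and $y$. Thus
\[
\xi=(\zeta_1-b)X+2\zeta_2y_1+\xi_0(T),\qquad\nu=by_1-\zeta_2y_2+\nu_0(T).
\]
After this substitution (\ref{rest}) is polynomial in $W_1,W_2,\dots$. Its part free of these variables is $(\dot c+b)f'+2\zeta_2f-\zeta f''+W\p_T\xi+\p_T\nu=0$, that is,
\[
(n\zeta_1-\dot c-b)W^n+\Bigl(n-\frac2{n+1}\Bigr)\zeta_2W^{n+1}+W\p_T\xi+\p_T\nu=0 .
\]
For $n=-5$ this gives $\zeta_2=0$ as well. The coefficients of $W$ and $y_1$ then show that $\xi_0$, $\zeta_1$ and $b$ are constants, and hence so is $\dot c=(n+2)\zeta_1-3b$. We obtain
\[
G=c(0)F+\xi_0W_1+b\bigl(W+(n-1)TF\bigr)+(\zeta_1-b)\bigl(XW_1+W+(n+2)TF\bigr).
\]
If $n\neq0$, the coefficient of $W^n$ gives $n\zeta_1=\dot c+b$, i.e., $\zeta_1=b$. So $G$ is a combination of the listed functions. Conversely, these are the characteristics of the translations and scalings that leave (\ref{nest}) invariant.
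\end{proof}

\section{Conclusions and discussion}\label{s:end}

We have shown that every equation (\ref{eq}) outside the list of \cite{ms} has a universal covering of rank three or four, and we have written this covering down. The hypothesis cannot be removed, since the exceptional equations possess higher symmetries and infinitely many conservation laws. Within this class, therefore, Lax pairs, B\"acklund transformations and nonlocal symmetries reveal no integrable cases beyond those detected by the symmetry approach.

For the Nesterenko equation, Proposition~\ref{final} confirms both expectations of \cite{ssv}: the list of conservation laws given there is complete in all orders, and the case $n=-5$ has no genuinely generalized symmetries. It also extends these statements to nonlocal objects. All exponents $n>1$, for which compactons exist, are included. The nearly elastic collisions reported in \cite{ssv} thus cannot be attributed to a hidden matrix Lax pair or to additional conservation laws in a covering of finite rank.

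Our results are local and hold where the dispersion does not degenerate, so they say nothing about the edges of a compacton or about its stability. Coverings of infinite rank are not considered. It would be interesting to extend the classification to general densities $h(W,W_X)$ and to the $K(m,n)$ equations with nonlinear dispersion, which in general are not of the form (\ref{eq}).

\end{document}
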